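\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\G}{\mathcal G}
\newcommand{\Gt}{\mathcal Gt}
\newcommand{\B}{\mathcal B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Int}{Int}

\title[Generic rationality of incidence coefficients]{A short proof of the generic rationality of the Novikov incidence coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pajitnov proved in 1996 that, for a $C^0$-generic gradient of a Morse map $f:M\to S^1$, the entries of the Novikov differential are rational functions and are stable under $C^0$-small perturbations. We give a short proof of the full theorem. Our generic condition asks for coverings of a regular level surface by two compact sets which the flow keeps apart. Its density comes from one explicit vector field on a fine triangulation. Rationality then comes from a continuous self-map of a finite complex.
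\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{A. Morse--Novikov theory}
The differential of the Morse complex counts gradient trajectories between critical points of adjacent indices. Novikov \cite{N1} extended this count to Morse maps to the circle. Two critical points may then be joined by infinitely many trajectories. Sorting these by the number of turns they make gives a Laurent series with integer coefficients, and such series are the entries of the Novikov differential.

Novikov conjectured that generically the coefficients grow at most exponentially (see \cite{N2}). Pajitnov \cite{P1} showed that for a $C^0$-generic gradient the series are even rational. The purpose of this paper is to give a simpler proof of his theorem.

\subsection*{B. Statement of the main theorem}
Let $M$ be a closed connected $n$-manifold and $f:M\to S^1$ a Morse map which is not null-homotopic. Write $S(f)$ for its critical set. As in \cite{P1}, an \emph{$f$-gradient} is a vector field $v$ with $df(v)>0$ outside $S(f)$, such that each critical point $p$, of index $k$, has a chart in which
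\[
f=f(p)+\sum\alpha_iz_i^2,\qquad v=(-z_1,\dots,-z_k,z_{k+1},\dots,z_n),
\]
with $\alpha_i<0$ for $i\le k$ and $\alpha_i>0$ for $i>k$. The chart may depend on $v$. Rescaling the coordinates makes $\alpha_i=\pm1$ without changing the formula for $v$, so these are the gradient-like fields of \cite{Mi}.

Let $D(p,v)$ and $D(p,-v)$ be the stable and unstable manifolds of $p$ for $v$; they have dimensions $k$ and $n-k$. Let $\G(f)$ be the set of all $f$-gradients. Let $\Gt(f)$ consist of those for which every $D(p,v)$ is transverse to every $D(q,-v)$. The Kupka--Smale theorem for gradients says that $\Gt(f)$ is $C^\infty$-dense in $\G(f)$ (see \cite{Pe,P4}).

On the connected infinite cyclic covering $\bar M$ determined by $f$, the map $f$ lifts to a function $F:\bar M\to\R$. Let $t$ be the generator of the deck group which lowers $F$. Gradients are lifted to $\bar M$ without change of notation. For each $p\in S(f)$ choose a lift $\bar p$ and an orientation of $D(p,v)$; the latter coorients $D(p,-v)$.

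For $v\in\Gt(f)$ and $\ind x=\ind y+1$, let $n_j(x,y;v)$ be the signed number of $(-v)$-trajectories from $\bar x$ to $\bar yt^j$. The sign of a trajectory is the intersection index of $D(\bar x,v)$ and $D(\bar yt^j,-v)$ in a hypersurface transverse to it.

\begin{main}[Pajitnov \cite{P1}]
There is a set $\Gt_0(f)\subset\Gt(f)$ such that:
\begin{enumerate}
\item $\Gt_0(f)$ is $C^0$-open and $C^0$-dense in $\Gt(f)$.
\item For $v\in\Gt_0(f)$ and $\ind x=\ind y+1$,
\[
\sum_{j\in\Z}n_j(x,y;v)\,t^j=\frac{P(t)}{t^mQ(t)}
\]
for some $m\in\mathbb N$ and $P,Q\in\Z[t]$ with $Q(0)=1$.
\item Given $v\in\Gt_0(f)$ and a neighborhood $U$ of $S(f)$, we have $n_j(x,y;w)=n_j(x,y;v)$ for all $x,y,j$, whenever $w\in\Gt_0(f)$ coincides with $v$ in $U$ and is sufficiently $C^0$-close to $v$.
\end{enumerate}
\end{main}

In (3) the orientations for $v$ and $w$ are of course taken to agree near $S(f)$.

\subsection*{C. Earlier proofs and sources of the ideas}
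The proof in \cite{P1} uses three constructions. \emph{Quick flows} are small Morse gradients on a level surface which nevertheless reach thin neighborhoods of their critical points in a short time; they are built by induction on the dimension. A calculus of stratified submanifolds follows the thickened descending discs of these flows through a cobordism. \emph{Ranging systems} then carry homology classes past the critical values, one value at a time.

Pajitnov later reorganized the argument around his condition $(\mathfrak C)$, which requires gradient descent to respect a handle decomposition of a level surface. See \cite{P2,P3}, \cite[Part 3]{P4}, and the summary in \cite[\S9]{P5}. That theory has further applications, for instance to zeta functions, which we do not treat. In \cite{P2} the density of $(\mathfrak C)$ again rests on quick flows, which occupy Chapter 3.

We keep Pajitnov's overall plan: perturb the gradient near a level surface until the return map acts on a finitely generated homology group. The simplification is that no Morse function or handle decomposition on the level surface is needed. We treat one index at a time, with a condition on just two compact sets. Lemma \ref{squeeze} takes the place of quick flows. General position is applied to two skeleta before they are thickened, and Lemma \ref{stable} takes the place of the calculus of thickenings. Homology classes cross the whole cobordism at once, under a continuous map.

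Several ingredients are borrowed. Making gradient descent continuous by passing to a quotient is Pajitnov's idea (\cite{P3}, \cite[Theorem 9.6]{P5}); compare the index maps of Conley theory \cite{RS}. The final step of linear algebra is also that of \cite{P1}. Pushing along the segments joining a skeleton to its dual skeleton is familiar from engulfing \cite{St}. Fine triangulations give $C^0$-density in the work of Smale, Shub and Sullivan on structurally stable diffeomorphisms \cite{Sm,Sh,SS}; for flows see \cite{Ze,Ol}. Pajitnov himself describes quick flows as an analog of fine triangulations \cite[\S1.2]{P2}.

\subsection*{D. Remarks on the contents of the paper}
In \S1 we fix notation and recall three classical facts. The generic condition is introduced in \S2 and shown to be open, and \S3 shows that it is dense. The proof of the Main Theorem is completed in \S4. Besides elementary differential and algebraic topology, we quote only Gronwall's inequality, the rearrangement of critical points, the existence of smooth triangulations and the Kupka--Smale theorem.

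\subsection*{E. Remarks on the terminology}
Everything is $C^\infty$ unless it is called continuous or Lipschitz. We fix a Riemannian metric on $M$. Closeness of vector fields always refers to the supremum norm $\|\cdot\|$. The time-one map of a field $u$ is $\Phi_u$. For a gradient $v$, the $v$-trajectories \emph{ascend} and the $(-v)$-trajectories \emph{descend}.

A subset of a manifold \emph{has dimension $\le d$} if it is a finite union of submanifolds, not necessarily closed, of dimension $\le d$. If a map $r$ is partially defined, $r(A)$ is the image of the part of $A$ lying in its domain. The sign $\triangle$ closes a definition.

\section{Preliminaries on gradients and their trajectories}

\subsection*{A. The return map}
Multiply $F$ by a positive constant so that $F(zt)=F(z)-1$. In \S\S1--3 we fix a regular value $c$ of $F$ and put
\[
V=F^{-1}(c),\qquad W=F^{-1}([c-1,c]).
\]
Thus $W$ is a compact cobordism with top $V$ and bottom $Vt$, and $\dim V=n-1$.

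Let $v\in\G(f)$. The descending trajectory of a point $z\in V$ either converges to a critical point in $W$, or reaches $Vt$ at a point which we write as $r_v(z)t$. The \emph{return map} $r_v$ is a diffeomorphism between open subsets of $V$. For $0\le k\le n$ put
\begin{align*}
E_k^+(v)&=\{z\in V: z\in D(p,-v)\text{ for a critical point $p\in W$ with }\ind p\ge k\},\\
E_k^-(v)&=\{z\in V: zt\in D(p,v)\text{ for a critical point $p\in W$ with }\ind p\le k\}.
\end{align*}
These sets have dimensions $\le n-1-k$ and $\le k-1$ respectively.

\subsection*{B. Three classical facts}

\begin{definition}
An \emph{ordering function} for $v$ is a function $g:W\to[-1,n+1]$ with $g^{-1}(-1)=Vt$ and $g^{-1}(n+1)=V$, with the following properties. At the regular points of $F$ we have $dg(v)>0$. Near each critical point $p$ the function $g$ is an increasing affine function of $F$, and $g(p)=\ind p$. \hfill$\triangle$
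\end{definition}

\begin{lemma}[rearrangement]\label{order}
Every $v\in\Gt(f)$ has an ordering function. An ordering function for $v\in\G(f)$ is also one for all $w\in\G(f)$ close to $v$.
\end{lemma}

\begin{proof}
We use \cite[4.1 and 4.2]{Mi}. Suppose that the critical points in a cobordism form two groups, each on one level, and that no trajectory joins the groups. Then the two critical values can be moved to arbitrary interior values. The gradient-like field is kept, and the function is unchanged near the boundary and changes by a constant near each critical point.

For $v\in\Gt(f)$ a trajectory can descend from $p$ to $q$ only if $\ind p>\ind q$. So finitely many such moves turn an affine rescaling of $F|_W$ into an ordering function.

For the second claim, near the critical points $dg(w)$ is a positive multiple of $dF(w)$. On the compact remainder of $W$ the function $dg(v)$ has a positive minimum.
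\end{proof}

Next, let $u$ and $u'$ be Lipschitz vector fields. In a chart where $u$ has Lipschitz constant $\Lambda$, Gronwall's inequality bounds the distance at time $\tau$ between the $u$-trajectory of $z$ and the $u'$-trajectory of $z'$ by
\[
\bigl(|z-z'|+|\tau|\,\|u-u'\|\bigr)e^{\Lambda|\tau|}.
\]
Hence, on a closed manifold and on bounded time intervals, \emph{trajectories depend continuously on the initial point and on the field, in the $C^0$ topology}.

\begin{lemma}[crossing]\label{cross}
Let $\Sigma$ be a regular level of $F$, or an interior regular level of an ordering function for $v\in\G(f)$. Suppose that the $v$-trajectory through $z$ crosses $\Sigma$. Then for $(z',w)$ near $(z,v)$ in $\bar M\times\G(f)$ the $w$-trajectory through $z'$ crosses $\Sigma$ exactly once, at a point depending continuously on $(z',w)$.
\end{lemma}

\begin{proof}
Just before and just after the crossing, the $v$-trajectory lies on opposite sides of $\Sigma$. By continuous dependence so does the $w$-trajectory, which therefore crosses $\Sigma$ nearby. It does so only once, because the function defining $\Sigma$ increases along it (Lemma \ref{order}). The same argument at $(z',w)$ gives continuity there.
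\end{proof}

\begin{lemma}[general position]\label{genpos}
Let $Z,Z'\subset V$ have dimensions $\le d$ and $\le d'$, where $d+d'<\dim V$. There are arbitrarily small vector fields $u$ on $V$ with $\Phi_u(Z)\cap Z'=\emptyset$.
\end{lemma}

\begin{proof}
Take fields $e_1,\dots,e_N$ spanning every tangent space of $V$, and put $u(a)=\sum a_ie_i$. On a small ball about $0\in\R^N$, the map $a\mapsto\Phi_{u(a)}(z)$ is a submersion for every $z$. So the pairs $(a,z)$ with $z\in Z$ and $\Phi_{u(a)}(z)\in Z'$ form a set of dimension $\le N+d+d'-\dim V<N$. Its projection to $\R^N$ has measure zero.
\end{proof}

\section{Separated pairs and splittings}

\begin{definition}
Let $v\in\G(f)$ and $0\le k\le n$. A pair $(A,B)$ of compact subsets of $V$ is \emph{$k$-separated} for $v$ if
\[
\text{(S1) } A\cap E_k^+(v)=\emptyset,\qquad
\text{(S2) } B\cap E_k^-(v)=\emptyset,\qquad
\text{(S3) } r_v(A)\cap B=\emptyset.
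\]
It is a \emph{$k$-splitting} for $v$ if in addition $A\cup B=V$. \hfill$\triangle$
\end{definition}

The first set of a $k$-splitting is a trap: by (S2) and (S3),
\begin{equation}\label{trap}
E_k^-(v)\subset A,\qquad r_v(A)\subset A.
\end{equation}

\begin{lemma}\label{stable}
Let $v\in\G(f)$ have an ordering function $g$, and let $(A,B)$ be $k$-separated for $v$. Then $A$ and $B$ have compact neighborhoods which form a $k$-separated pair for all $w\in\G(f)$ close to $v$.
\end{lemma}

\begin{proof}
For any gradient ordered by $g$, condition (S1) says that all trajectories descending from $A$ cross the level $g=k-\frac12$. Condition (S2) says that all trajectories ascending from $Bt$ cross the level $g=k+\frac12$. When both hold, each of the two families meets the level $g=k+\frac12$ in a compact set, and (S3) says that these two sets are disjoint. By Lemmas \ref{order} and \ref{cross} and compactness, all three properties survive a small enlargement of $A$ and $B$ and a small change of the gradient.
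\end{proof}

In particular, the gradients in $\Gt(f)$ which have a $k$-splitting form an open subset of $\Gt(f)$.

\section{Density of gradients with splittings}

General position will give a separated pair of thin sets. We shall then stretch one of them until the two cover $V$. Subsection A shows that a small vector field can do this, however thin the sets are.

\subsection*{A. Squeezing onto a skeleton}

\begin{lemma}\label{squeeze}
Let $0\le k\le n$ and $\varepsilon>0$. There are compact sets $K,K^*\subset V$, of dimensions $\le k-1$ and $\le n-1-k$, with the following property. For all open sets $O\supset K$ and $O^*\supset K^*$ there is a vector field $u$ on $V$ such that
\[
\|u\|<\varepsilon,\qquad \Phi_u(V\setminus O^*)\subset O.
\]
\end{lemma}

\begin{proof}
By Whitehead's theorem \cite{Wh,Mu} there are a finite Euclidean simplicial complex $T$ and a homeomorphism $\theta:|T|\to V$ which is a smooth embedding on each closed simplex. Let $C>0$ bound the derivatives of these embeddings. Subdividing $T$, which does not affect $C$, we may assume that all simplices have diameter $<\varepsilon/C$.

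Let $T'$ be the barycentric subdivision of $T$. Call a vertex of $T'$ \emph{low} if it is the barycenter of a simplex of dimension $<k$, and \emph{high} otherwise. Let $s(z)$ be the sum of the barycentric coordinates of $z\in|T'|$ at the high vertices, and put
\[
K=\theta(\{s=0\}),\qquad K^*=\theta(\{s=1\}).
\]
A simplex of $T'$ has at most $k$ low and at most $n-k$ high vertices. This gives the bounds on the dimensions.

If $0<s(z)<1$, then grouping the low and the high vertices gives
\[
z=(1-s)a+sb,\qquad s=s(z),
\]
where $a$ and $b$ lie in the low and the high face of the smallest simplex containing $z$. The points $a,b$ depend continuously on $z$, and smoothly on each simplex.

Given $O$ and $O^*$, choose $\delta\in(0,\frac12)$ with $\theta(\{s\le\delta\})\subset O$ and $\theta(\{s\ge1-\delta\})\subset O^*$. Let $\beta:[0,1]\to[0,1]$ be smooth, equal to $1$ on $[\delta,1-\delta]$ and to $0$ near $0$ and $1$. Set
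\[
u_0(\theta(z))=\beta(s)\,d\theta_z(a-b),
\]
and $u_0=0$ on $K\cup K^*$. The vector $a-b$ is parallel to every simplex containing $z$. So $u_0$ is a well defined continuous vector field on $V$, and $\|u_0\|<\varepsilon$.

On the image of each closed simplex, $u_0$ agrees with a smooth field on $V$. Any segment in a chart can be cut into finitely many pieces, each with both ends in one such image. Hence $u_0$ is Lipschitz.

Its nonconstant trajectories run along the images of the segments $[a,b]$, with $\dot s=-\beta(s)$. Therefore $\Phi_{u_0}$ carries $\theta(\{s\le1-\delta\})$ into $\theta(\{s\le\delta\})$, and so it carries the compact set $V\setminus O^*$ into the open set $O$. By continuous dependence, any smooth field $u$ close enough to $u_0$ does the same.
\end{proof}

\subsection*{B. Perturbation of the gradient}

\begin{lemma}\label{collar}
Let $v\in\G(f)$ and $\varepsilon_0>0$. There is $\varepsilon>0$ with the following property. Let $u_1,u_2,u_3$ be vector fields on $V$ of norm $<\varepsilon$, and put $\Psi=\Phi_{u_3}\Phi_{u_2}\Phi_{u_1}$. Then there is $w\in\G(f)$ with $\|w-v\|<\varepsilon_0$ such that, whenever $(A,B)$ is $k$-separated for $v$, the pair $(A,\Psi(B))$ is $k$-separated for $w$.
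\end{lemma}

\begin{proof}
The flow of $v$ identifies a thin collar of $Vt$ in $W$ with $V\times[0,d]$, so that $-v=\partial/\partial\tau$ and $(z,d)$ is the point $zt$. Fix functions $\chi_1,\chi_2,\chi_3$ of integral $1$, with disjoint supports placed in this order inside $(0,d)$. Put
\[
-w=\partial/\partial\tau+\sum_i\chi_i(\tau)u_i
\]
in the collar and $w=v$ in the rest of $W$, and extend $w$ invariantly under $t$.

Then $\|w-v\|\le C'\varepsilon$, with $C'$ independent of the $u_i$. Also $dF(v)$ has a positive minimum on the collar. So for small $\varepsilon$ the field $w$ is an $f$-gradient and $\|w-v\|<\varepsilon_0$.

A descending trajectory which enters the collar at $(z,0)$ now leaves it at $(\Psi(z),d)$. Hence $E_k^+(w)=E_k^+(v)$, $E_k^-(w)=\Psi(E_k^-(v))$ and $r_w=\Psi\circ r_v$.
\end{proof}

\begin{proposition}\label{dense}
For each $k$, the gradients in $\Gt(f)$ which have a $k$-splitting form an open and dense subset of $\Gt(f)$.
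\end{proposition}

\begin{proof}
Openness was proved in \S2. Let $v\in\Gt(f)$, and let $\varepsilon_0>0$ be so small that all gradients within $\varepsilon_0$ of $v$ have an ordering function. Take $\varepsilon$ from Lemma \ref{collar}, and then $K,K^*$ from Lemma \ref{squeeze}.

By Lemma \ref{genpos} we can choose first $u_3$ and then $u_1$, of norm $<\varepsilon$, so that
\begin{align*}
Z&=\Phi_{u_3}(K)&&\text{misses }E_k^+(v),\\
Z^*&=\Phi_{u_1}^{-1}(K^*)&&\text{misses }E_k^-(v)\cup r_v(Z).
\end{align*}
Indeed, in both cases the dimensions add up to at most $(k-1)+(n-1-k)<\dim V$. Thus $(Z,Z^*)$ is $k$-separated for $v$. By Lemma \ref{stable}, so is some pair $(A,B)$ of compact neighborhoods of $Z$ and $Z^*$.

Let $u_2$ be the field given by Lemma \ref{squeeze} for
\[
O=\Phi_{u_3}^{-1}(\Int A),\qquad O^*=\Phi_{u_1}(\Int B).
\]
Then $\Psi=\Phi_{u_3}\Phi_{u_2}\Phi_{u_1}$ maps $V\setminus B$ into $A$; in other words, $A\cup\Psi(B)=V$. So $(A,\Psi(B))$ is a $k$-splitting for the gradient $w$ of Lemma \ref{collar}.

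By Lemma \ref{stable} it is a $k$-splitting for all gradients close to $w$. By the Kupka--Smale theorem, one of these belongs to $\Gt(f)$ and is within $\varepsilon_0$ of $v$.
\end{proof}

\section{The return map on a finite complex and proof of the Main Theorem}

Fix critical points $x,y$ with $\ind x=l+1$ and $\ind y=l$. Choose $c<F(\bar x)$ so that $[c,F(\bar x))$ contains no critical value, and define $V,W$ with this $c$. Then $\bar xt\in W$. A change of the lift $\bar y$ only shifts the index $j$, so we may assume that $\bar y\in W$. For $j<0$ we then have $F(\bar yt^j)\ge F(\bar x)$, and $n_j(x,y;\cdot)=0$.

Let $\Gt_0(f;x,y)$ be the set of gradients in $\Gt(f)$ which have both an $(l+1)$-splitting and an $l$-splitting. It is open and dense in $\Gt(f)$ by Proposition \ref{dense}.

\subsection*{A. The complex $X$ and its self-map}
Fix $v\in\Gt_0(f;x,y)$, an ordering function $g$, an $(l+1)$-splitting $(A,B)$ and an $l$-splitting $(A',B')$. By Lemma \ref{stable} we may enlarge $A$ and $A'$ to subcomplexes of one fine triangulation of $V$. By Lemmas \ref{order} and \ref{stable}, the function $g$ and both splittings serve for all $w$ in some open ball $\B\subset\G(f)$ centered at $v$.

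Put
\[
X=A/(A\cap A').
\]
This is a finite CW complex with a base point $*$, which is an added isolated point if $A\cap A'=\emptyset$. For $w\in\B$, the map $r_w$ sends $A$ into $A$ and $A'$ into $A'$, by \eqref{trap}. We can therefore define a pointed map $\varphi_w:X\to X$ by
\[
\varphi_w[z]=\begin{cases}[r_w(z)]&\text{if $r_w(z)$ is defined},\\ *&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{cont}
The map $\B\times A\to X$, $(w,z)\mapsto\varphi_w[z]$, is continuous. So each $\varphi_w$ is continuous, and a path in $\B$ gives a pointed homotopy.
\end{lemma}

\begin{proof}
Where $r_w(z)$ is defined, continuity follows from Lemma \ref{cross}. Suppose that it is not defined. All trajectories descending from $A$ cross the level $g=l+\frac12$, by (S1) for $(A,B)$. So do all trajectories ascending from $B't$, by (S2) for $(A',B')$. The latter meet this level in a compact set, which the trajectory of $z$ avoids.

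By Lemma \ref{cross} and compactness, this remains true for $(w',z')$ near $(w,z)$. So $r_{w'}(z')$ is either undefined or lies in $V\setminus B'\subset A'$. In both cases $\varphi_{w'}[z']=*$.
\end{proof}

\subsection*{B. Incidence coefficients as degrees}
Let $w\in\B$. We attach to $x$ a sphere mapping into $X$, and to $y$ a map from $X$ to a sphere.

By the choice of $c$, the set $N_w=D(\bar x,w)\cap V$ is an oriented $l$-sphere. Since $\bar xt\in W$, we have $N_w\subset E_{l+1}^-(w)\subset A$. Thus $N_w$ defines a class $[N_w]\in H_l(X,*)$.

Near $\bar y$ choose coordinates $(z_-,z_+)\in\R^l\times\R^{n-l}$ in which
\[
w=(-z_-,z_+),\qquad g=l-|z_-|^2+|z_+|^2.
\]
Give $\R^l$ the orientation of $D(\bar y,w)$. For small $\eta>0$, the manifold $D(\bar y,-w)$ meets the level $\Sigma=g^{-1}(l+\eta)$ in the sphere $L=\{z_-=0,\ |z_+|^2=\eta\}$.

By (S1) for $(A,B)$, descent along the flow defines a map $\sigma_w:A\to\Sigma$. By (S1) for $(A',B')$, the compact set $\sigma_w(A\cap A')$ misses $L$. Hence for small $\rho>0$ it also misses the compact tube $\Sigma\cap\{|z_-|\le\rho\}$ around $L$.

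Let $Y$ be the disc $\{|z_-|\le\rho\}\subset\R^l$ modulo its boundary, so that $H_l(Y,*)=\Z$. Let $\pi:\Sigma\to Y$ be equal to $z_-$ on the tube and to $*$ outside it. Then $\pi\circ\sigma_w$ induces a continuous pointed map $\psi_w:X\to Y$.

\begin{lemma}\label{count}
If $w\in\B\cap\Gt(f)$ and $j\ge0$, then
\begin{equation}\label{formula}
n_j(x,y;w)=\psi_{w*}\,\varphi_{w*}^{\,j}\,[N_w].
\end{equation}
\end{lemma}

\begin{proof}
The right-hand side is the degree of the continuous map
\[
\Theta:N_w\to Y,\qquad z\mapsto\psi_w\varphi_w^j[z].
\]
This map equals $\pi\sigma_wr_w^j$ on the open set where $r_w^j$ is defined, and equals $*$ elsewhere. So $\Theta(z)=0$ exactly when $r_w^j(z)$ is defined and descends to $\bar y$, that is, when $z$ descends to $\bar yt^j$.

Near such a point $z$, the map $\sigma_wr_w^j$ is transport along the flow to $\Sigma t^j$, followed by $t^{-j}$. The equations $z_-=0$ define $L$ with its coorientation. By transversality, $z$ is therefore a regular point of $\Theta$, and the local degree there is the sign of its trajectory. The degree of $\Theta$ is the sum of these local degrees.
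\end{proof}

\subsection*{C. Proof of the Main Theorem}
Let $\Gt_0(f)$ be the intersection, inside $\Gt(f)$, of the sets $\Gt_0(f;x,y)$ over all pairs with $\ind x=\ind y+1$. There are finitely many pairs, so (1) holds. For the same reason it suffices to prove (2) and (3) for one pair, and we keep the notation above.

\emph{Proof of (2).} The group $H_l(X,*)$ is finitely generated, and $\psi_{v*}$ vanishes on its torsion. Modulo torsion, $\varphi_{v*}$ is an integer matrix $h$, the class $[N_v]$ is an integer column $\nu$, and $\psi_{v*}$ is an integer row $\lambda$. By \eqref{formula} and Cramer's rule,
\[
\sum_jn_j(x,y;v)\,t^j=\sum_{j\ge0}\lambda h^j\nu\,t^j=\lambda(1-th)^{-1}\nu=\frac{P(t)}{\det(1-th)}
\]
with $P\in\Z[t]$. The denominator lies in $\Z[t]$ and equals $1$ at $t=0$. Returning to the original lift of $y$ multiplies the series by a power of $t$.

\emph{Proof of (3).} Let $w\in\B\cap\Gt(f)$ coincide with $v$ in $U$. For $0\le\mu\le1$ the fields $w_\mu=(1-\mu)v+\mu w$ are $f$-gradients, lie in $\B$, and coincide with $v$ in $U$. We check that the three terms on the right of \eqref{formula} do not change along this path.

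The maps $\varphi_{w_\mu}$ form a homotopy by Lemma \ref{cont}.

The sphere $N_{w_\mu}$ is obtained by flowing down to $V$ a small sphere in $D(\bar x,v)$, lying over $U$ and independent of $\mu$. By Lemma \ref{cross} this is a homotopy of maps $S^l\to A$.

Finally, take the chart at $\bar y$ over $U$. Then the same chart, $\eta$ and $L$ serve for all $\mu$. So does one value of $\rho$, since the compact set $\bigcup_\mu\sigma_{w_\mu}(A\cap A')$ misses $L$. By Lemma \ref{cross} the maps $\psi_{w_\mu}$ form a homotopy too.

Applying \eqref{formula} at $\mu=0$ and $\mu=1$ gives $n_j(x,y;w)=n_j(x,y;v)$ for all $j$. \qed

\end{document}
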